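\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ep}{\epsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\dfc}{\operatorname{def}}

\title{Random Partite Hypergraphs Are Not Sidorenko\\ Below the Box Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a uniformly random $r$-partite $r$-uniform hypergraph with parts of size $N$ and with $m\ge C_rN$ edges. For $r\ge5$ we prove that, with probability tending to one, $F$ either contains the box $K_{2,\ldots,2}$ or is not Sidorenko. Thus almost all such hypergraphs with $m=o(N^{r-r/2^{r-1}})$ fail Sidorenko's inequality, and in fact they are not even common. For $r=3,4$ we prove the same for $m\le N^{r/2-\ep}$. It follows that for almost every hypergraph in these ranges, the deletion bounds for the Tur\'an number and the random Tur\'an number can be improved polynomially. We also prove a conjecture of Nie and Spiro on hypergraphs containing an expanded simplex.
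\end{abstract}

\section{Introduction}

Conlon, Lee, and Sidorenko~\cite{CLS} discovered that a failure of Sidorenko's inequality gives a polynomial improvement to the probabilistic lower bound for Tur\'an numbers, and Nie and Spiro~\cite{NS} extended this to random Tur\'an numbers. The reach of these theorems depends on how many hypergraphs fail the inequality. We show that failure is typical, and that for large uniformity it remains typical until the hypergraph is very dense.

We call $r$-uniform hypergraphs \emph{$r$-graphs}, and write $v(F)$ and $e(F)$ for the numbers of vertices and edges of $F$. An event holds \emph{a.a.s.}\ if its probability tends to one.

\subsection{Sidorenko Hypergraphs}

For $r$-graphs $F$ and $H$, let $t_F(H)$ be the probability that a uniformly random map $V(F)\to V(H)$ sends every edge to an edge. Let $K_r^r$ be a single edge, and let $\overline H$ be the complement of $H$.

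\begin{defn}
An $r$-graph $F$ is \emph{Sidorenko} if $t_F(H)\ge t_{K_r^r}(H)^{e(F)}$ for all $H$. It is \emph{common} if $t_F(H)+t_F(\overline H)\ge 2^{1-e(F)}-o(1)$ as $v(H)\to\infty$.
\end{defn}

Sidorenko $r$-graphs are $r$-partite, and by convexity they are common. Sidorenko~\cite{Sid} conjectured that all bipartite graphs are Sidorenko, and a counterexample was recently announced in~\cite{OAI}. For $r\ge 3$ more counterexamples are known. They include the loose triangle~\cite{Sid}, linear hypergraphs of odd girth~\cite{CLS}, grids and tight cycles of odd uniformity~\cite{CLS,CLV}, and expansions of hypergraphs containing a simplex~\cite{NS}; see also Lee~\cite{Lee}. These results rely on special structure, such as small intersections between edges or few short even configurations. A random hypergraph of large average degree has no such structure.

\subsection{The Deletion Bound}

The \emph{Tur\'an number} $\ex(n,F)$ is the largest number of edges in an $F$-free $r$-graph on $n$ vertices. The \emph{random Tur\'an number} $\ex(G^r_{n,p},F)$ is the largest number of edges in an $F$-free subgraph of the binomial random $r$-graph. Put
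\[m_r(F):=\max\left\{\frac{e(F')-1}{v(F')-r}: F'\sub F,\ v(F')>r\right\}.\]
The deletion method gives $\ex(n,F)=\Omega(n^{r-1/m_r(F)})$. This exponent is widely believed to be too small for every graph containing a cycle (see~\cite{FMS}), but no general improvement is known for graphs or for hypergraphs. Special cases, such as the one in~\cite{CPZ}, use algebraic constructions. The following results give another route.

\begin{thm}[\cite{CLS,NS}]\label{thm:known}
Let $F$ be an $r$-partite $r$-graph which is not Sidorenko, and suppose that $\mu:=\frac{v(F)-r}{e(F)-1}<r$. Then there is a $c=c(F)>0$ such that $\ex(n,F)=\Omega(n^{r-\mu+c})$, and such that for every $p\ge n^{-\mu}$ we have a.a.s.
\[\ex(G^r_{n,p},F)\ge n^{r-\mu-o(1)}(pn^{\mu})^c.\]
\end{thm}

\subsection{Our Results}

Let $F^r_{N,m}$ be chosen uniformly from the $r$-partite $r$-graphs with $m$ edges on $r$ fixed parts of size $N$. A \emph{box} is a complete $r$-partite $r$-graph with two vertices in each part. Boxes appear in $F^r_{N,m}$ when $m$ has order $N^{r-r/2^{r-1}}$. Our main theorem says that Sidorenko's inequality fails all the way up to this threshold.

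\begin{thm}\label{thm:main}
For every $r\ge3$ there is a constant $C$ such that the following hold as $N\to\infty$.
\begin{itemize}
\item[(a)] If $r\ge5$ and $CN\le m\le N^r$, then a.a.s.\ $F^r_{N,m}$ contains a box or is not common. In particular, if
\[CN\le m=o\big(N^{r-r/2^{r-1}}\big),\]
then a.a.s.\ $F^r_{N,m}$ is neither common nor Sidorenko.
\item[(b)] If $r\in\{3,4\}$, $\ep>0$ is fixed, and $CN\le m\le N^{r/2-\ep}$, then a.a.s.\ $F^r_{N,m}$ is neither common nor Sidorenko.
\end{itemize}
\end{thm}

For example, when $r=10$ there are $N^{10}$ possible edges, and the theorem covers every $m$ from $CN$ to $N^{9.98}$. Our proof also applies to the densest subgraph of $F^r_{N,m}$, which leads to the following.

\begin{cor}\label{cor:Turan}
Suppose that $r\ge 5$ and $CN\le m=o(N^{r-r/2^{r-1}})$, or that $r$ and $m$ are as in Theorem~\ref{thm:main}(b). For all but an $o(1)$ fraction of the $r$-partite $r$-graphs $F$ with parts of size $N$ and $m$ edges, there is a $c=c(F)>0$ with the following properties.
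\begin{itemize}
\item[(a)] $\ex(n,F)=\Omega(n^{r-1/m_r(F)+c})$.
\item[(b)] For every $p\ge n^{-1/m_r(F)}$, a.a.s.\ as $n\to\infty$,
\[\ex(G^r_{n,p},F)\ge n^{r-1/m_r(F)-o(1)}\big(pn^{1/m_r(F)}\big)^c.\]
\item[(c)] For infinitely many $n$, there are $2^{O(\ex(n,F))}$ $F$-free $r$-graphs on $[n]$.
\end{itemize}
\end{cor}

To our knowledge, this is the first polynomial improvement of the deletion bound for almost all hypergraphs of a given density.

Theorem~\ref{thm:main} rests on a necessary condition for being common, which we state using the following notions. For perfect matchings $M,M'$ on the same set, let $c(M,M')$ be the number of cycles of $M\cup M'$, where a common pair counts as a cycle of length two.

\begin{defn}\label{def:fold}
Let $0\le j<r$. A non-empty $r$-partite $r$-graph $Z$ without isolated vertices is \emph{$j$-even} if every set of $j$ vertices lies in an even number of its edges. We identify $Z$ with its edge set. Given an $r$-partition of $Z$, we view edges as $r$-tuples, and write $f_S$ for the restriction of $f$ to $S\sub[r]$.

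A \emph{gluing} of $Z$ is an $r$-partition together with a perfect matching $M_S$ on the edges of $Z$ for each $S\in\binom{[r]}j$, such that $f_S=g_S$ whenever $\{f,g\}\in M_S$. We call $Z$ \emph{foldable} if there are a gluing and a further perfect matching $M_0$ on the edges of $Z$ with
\[\sum_{S}c(M_0,M_S)\ge \frac14\binom rj e(Z).\]
\end{defn}

Every $r$-partition of a $j$-even $r$-graph extends to a gluing. As an example, a box is $(r-1)$-even and foldable: let $M_0$ exchange the two vertices of one part.

\begin{thm}\label{thm:criterion}
Let $F$ be an $r$-partite $r$-graph, let $1\le j<r$, and let $a\ge0$ be an integer. Suppose that $F$ has a $j$-even subgraph, and that no $j$-even subgraph $Z$ minimizing $a\,v(Z)+e(Z)$ is foldable. Then $F$ is not common.
\end{thm}

Three earlier ideas lie behind this theorem. Conlon, Lee, and Sidorenko~\cite[Section 4]{CLS} obtained non-common hypergraphs by making the smallest surviving terms of a perturbation negative. Foldability is an analog of a necessary condition for positive graphs due to Antol\'in Camarena, Cs\'oka, Hubai, Lippner, and Lov\'asz~\cite{ACHLL}, namely the existence of an even homomorphism which keeps half of the vertices. The same count of cycles was used by Gurau, Joos, and Sudakov~\cite{GJS} to show that moments of random tensor invariants need not factorize. Most of our work goes into applying Theorem~\ref{thm:criterion}. For this we let $j$ grow with the density, so that the many small symmetric subgraphs of $F^r_{N,m}$ are not $j$-even and play no role.

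Lastly, a simpler perturbation proves \cite[Conjecture 5.4]{NS}. Let $\mathrm{E}^r(K_{k+1}^k)$ be the $r$-graph formed from the complete $k$-graph on $k+1$ vertices by adding $r-k$ new vertices to each edge.

\begin{thm}\label{thm:simplex}
Let $r\ge k\ge2$. If an $r$-graph $F$ contains $\mathrm{E}^r(K_{k+1}^k)$, and any two of its edges share fewer than $k$ vertices, then $F$ is not Sidorenko.
\end{thm}

This was known for $k=2$~\cite{CLS}, and when $F$ is itself an expansion of a $k$-graph~\cite{NS}.

\section{Proof of Theorem~\ref{thm:criterion}}

We construct host hypergraphs by the usual sampling procedure. Attach an independent random label to each set of fewer than $r$ vertices, with a distribution depending only on the size of the set. A \emph{perturbation} is a rule which computes a number $U(f)\in[-1,1]$ from the labels of the subsets of an $r$-set $f$, without reference to the names of its vertices, such that $\E U(f)=0$. We write
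\[t_F(1+U):=\E\prod_{f\in F}(1+U(f)).\]

\begin{lem}\label{lem:sample}
Let $U$ be a perturbation. If $t_F(1+U)<1$, then $F$ is not Sidorenko. If also $t_F(1-U)<1$, then $F$ is not common.
\end{lem}
\begin{proof}
Form $H_n$ on $[n]$ by drawing the labels and then including each $r$-set $f$ independently with probability $(1+U(f))/2$. An injective map $V(F)\to[n]$ is a homomorphism with probability $2^{-e(F)}t_F(1+U)$, and maps with disjoint images behave independently. By Chebyshev's inequality, $t_F(H_n)\to2^{-e(F)}t_F(1+U)$ in probability. In the same way $t_{K_r^r}(H_n)\to1/2$ and $t_F(\overline{H_n})\to2^{-e(F)}t_F(1-U)$.
\end{proof}

We also use Bonami's inequality (see \cite[Chapter 9]{OD}): a polynomial $P$ of degree at most $k$ in independent uniform signs satisfies $\|P\|_4\le3^{k/2}\|P\|_2$. Since $\|P\|_2\le\|P\|_1^{1/3}\|P\|_4^{2/3}$, it follows that
\begin{equation}\label{eq:Bonami}
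\|P\|_2\le 3^k\|P\|_1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $\mathcal S=\binom{[r]}j$ and $Q=|\mathcal S|$. We will choose a large integer $R$, then signs $B_x\in\{\pm1\}$ for $x\in[R]^{\mathcal S}$, and finally a small $\theta>0$.

Give each vertex a random \emph{type}, equal to each of $1,\ldots,r$ with probability $\theta^a/r$ and equal to $0$ otherwise. Independently, give each $j$-set $T$ a uniform vector $\xi_T\in\{\pm1\}^R$. If an $r$-set $f$ has one vertex of each type $1,\ldots,r$, order it by type and put
\[U(f)=\sum_{x\in[R]^{\mathcal S}}B_x\prod_{S\in\mathcal S}\xi_{f_S}(x_S).\]
Put $U(f)=0$ otherwise. Then $\theta U$ is a perturbation whenever $\theta\le R^{-Q}$.

Consider $\E\prod_{f\in Z}U(f)$ for a non-empty set of edges $Z\sub F$. The product vanishes unless the types form an $r$-partition $\tau$ of $Z$. Given $\tau$, expanding the product gives one term for each map $x:Z\to[R]^{\mathcal S}$. This term has non-zero mean exactly when each variable $\xi_T(i)$ occurs in it an even number of times. Equivalently, $Z$ is $j$-even and has a gluing with partition $\tau$ such that $x(f)_S=x(g)_S$ for all $S$ and all $\{f,g\}\in M_S$. Let $X(Z,\tau)$ be the set of such maps $x$.

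Let $w_0$ be the minimum of $a\,v(Z)+e(Z)$ over $j$-even $Z\sub F$, and let $\mathcal Z$ be the set of minimizers. A $j$-even $r$-graph has an even number of edges, since it has a gluing. Hence, as $\theta\to0$,
\[t_F(1\pm\theta U)=1+\theta^{w_0}P(B)+O(\theta^{w_0+1}),\]
where
\[P(B)=\sum_{Z\in\mathcal Z}r^{-v(Z)}\sum_\tau\sum_{x\in X(Z,\tau)}\prod_{f\in Z}B_{x(f)}.\]
By Lemma~\ref{lem:sample} it is enough to find $R$ and $B$ with $P(B)<0$.

Choose the signs $B_x$ independently and uniformly, and let $k=\max_{Z\in\mathcal Z}e(Z)$. The implicit constants below do not depend on $R$. A monomial $\prod_fB_{x(f)}$ has mean $1$ if $x$ is constant on the pairs of some perfect matching $M_0$, and has mean $0$ otherwise. For a fixed gluing and a fixed $M_0$, exactly $R^{\sum_Sc(M_0,M_S)}$ maps $x$ are compatible with both. No member of $\mathcal Z$ is foldable, so
\[\E P=O\big(R^{(Qk-1)/4}\big).\]
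On the other hand, one gluing of a member of $\mathcal Z$ with $k$ edges already contributes $R^{Qk/2}$ terms to $P$. All coefficients are positive, and all products of two monomials have non-negative mean. Thus $\E P^2=\Omega(R^{Qk/2})$.

If $P$ were never negative, then $\|P\|_1=\E P$, and \eqref{eq:Bonami} would give $R^{Qk/4}=O(R^{(Qk-1)/4})$. This is false for large $R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and its Corollary}

In this section $F=F^r_{N,m}$, $p=m/N^r$, and $\gamma=1/(2r^2)$. We assume that $C$ is large in terms of $r$, that $m\ge CN$, and that $N$ is large. A non-empty subgraph $F'\sub F$ is \emph{dense} if
\[e(F')\ge\gamma\,\frac mN\,v(F').\]
In particular $F$ is dense. We prove the following stronger form of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:dense}
Suppose that $r\ge5$, or that $r\in\{3,4\}$ and $m\le N^{r/2-\ep}$. Then a.a.s.\ $F$ contains a box or has no dense subgraph which is common.
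\end{thm}

Our first moment estimates use only the fact that any $k$ distinct $r$-sets are all edges of $F$ with probability at most $p^k$. We count subgraphs as sets of $r$-tuples of vertices, so the partition in a gluing need not agree with that of $F$.

\subsection{The Case $j=1$}

We need the hypergraph Moore bound of Hsieh, Kothari, and Mohanty.

\begin{thm}[\cite{HKM}]\label{thm:Moore}
For every $r\ge3$ there is an $A$ such that the following holds for $2r\le t\le n/A$. Every $n$-vertex $r$-graph with at least $An(n/t)^{r/2-1}\log n$ edges has a non-empty set of at most $At\log n$ edges which covers every vertex an even number of times.
\end{thm}

\begin{prop}\label{prop:one}
If $r\ge3$ and $m\le N^{r/2-\ep}$ for a fixed $\ep>0$, then a.a.s.\ no dense subgraph of $F$ is common.
\end{prop}
\begin{proof}
Define $\kappa$ by $m=N(N/\kappa)^{r/2-1}$. Then $\kappa\ge N^{2\ep/(r-2)}$ and $p=N^{-r/2}\kappa^{-(r-2)/2}$.

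We first count foldable $1$-even subgraphs with $k$ edges, in the spirit of~\cite{GJS}. For a fixed perfect matching $M_0$ on $[k]$ we have
\[\sum_M y^{c(M_0,M)}=y(y+2)\cdots(y+k-2),\]
as follows by induction on considering the partner of $k$ in $M$. Taking $y=k$ shows that at most $(2k)^{rk/2}k^{-rk/4}$ tuples $(M_1,\ldots,M_r)$ satisfy $\sum_ic(M_0,M_i)\ge rk/4$. There are at most $k^{k/2}$ choices for $M_0$. The subgraph is then determined by choosing a vertex for each of the $rk/2$ pairs in $M_1,\ldots,M_r$, and its edges can be numbered in $k!$ ways. So the expected number of such subgraphs is at most
\[\frac{k^{k/2}}{k!}(2k)^{rk/2}k^{-rk/4}(rN)^{rk/2}p^k\le\Big(O(1)\cdot(k/\kappa^2)^{(r-2)/4}\Big)^k.\]
Summing over $k$, a.a.s.\ there is none with $k\le2\kappa^{7/4}$.

Now let $F'$ be dense with $n$ vertices, so that $e(F')>n$. If $n\le\kappa^{7/4}$, then by linear dependence over $\mathbb F_2$ it has a $1$-even subgraph with at most $n+1$ edges. Otherwise take $t=\lceil\kappa^{3/2}\rceil$. Since $n\le rN$, we have $(n/t)^{r/2-1}\log n=o(m/N)$, and Theorem~\ref{thm:Moore} gives a $1$-even subgraph with at most $\kappa^{7/4}$ edges. In both cases Theorem~\ref{thm:criterion} applies to $F'$ with $j=1$ and $a=0$.
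\end{proof}

\subsection{The Structure of Circuits}

In this subsection and the next, fix $r\ge5$ and $2\le j\le r-1$, and put
\[\ell=r-j,\qquad Q=\binom rj\ge5,\qquad L=\log N.\]
A \emph{circuit} is a $j$-even $r$-graph with no proper $j$-even subgraph. A gluing of a circuit $Z$ defines a properly edge-colored $Q$-regular multigraph $\Gamma$ whose nodes are the edges of $Z$, with $M_S$ as the class of color $S$. We call the edges of $\Gamma$ \emph{bonds}. Every component of $\Gamma$ is $j$-even, so $\Gamma$ is connected.

A \emph{block} is a set $A$ of at most $L$ nodes which is connected in $\Gamma$. Its \emph{deficiency} is
\[\dfc(A):=j+\ell|A|-v(A).\]
Crossing a bond introduces at most $\ell$ new vertices, so $\dfc(A)\ge0$. If $A$ is the node set of a cycle of $\Gamma$, possibly of length two, then $\dfc(A)\ge1$. Indeed, its last node is joined to earlier nodes in two different colors, and so shares at least $j+1$ vertices with them. Deficient blocks make a circuit cheaper to describe.

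\begin{lem}\label{lem:blocks}
On a given set of $n$ vertices, at most $L^{O(k)}n^{j+\ell k-\Delta}$ circuits with $k$ edges have a gluing with disjoint blocks of total deficiency $\Delta$. Each of them has at most $j+\ell k-\Delta$ vertices.
\end{lem}
\begin{proof}
Add single nodes, which have deficiency zero, until the blocks partition $Z$. Choose a rooted spanning tree of the graph obtained from $\Gamma$ by contracting the blocks, and number the nodes within each block. Record the shape of the tree, the sizes of the blocks, which entries of the tuples within each block are equal, and a bond from each non-root block to its parent. There are at most $4^k2^kL^{rk}(QL^2)^k=L^{O(k)}$ possible records.

Given the record, we determine $Z$ by naming $v(A)$ vertices for the root block and $v(A)-j$ vertices for each other block $A$. In total we name $j+\sum_A(v(A)-j)=j+\ell k-\Delta$ vertices.
\end{proof}

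The next observation holds in every uniformity.

\begin{lem}\label{lem:size}
For $0\le i<s$, an $i$-even $s$-graph has at least $2^{i+1}$ edges. If $i=s-1$, then equality holds only for a box.
\end{lem}
\begin{proof}
The case $i=0$ is clear. If $i\ge1$, there are at least two edges, so some part has at least two vertices. Their links are $(i-1)$-even, and the bound follows by induction. If $i=s-1$ and equality holds, then this part has exactly two vertices and both links are boxes. The links are equal, since each $(s-1)$-set avoiding this part lies in zero or two edges.
\end{proof}

We now show that circuits of small average degree have large deficiency. This is where the box threshold enters.

\begin{lem}\label{lem:stars}
There is a constant $\beta>0$, with $\beta<\ell-1$ if $\ell\ge2$ and $\beta<r/2^{r-1}$ if $\ell=1$, for which the following holds. Let $Z$ be a circuit other than a box, with $n$ vertices and $k$ edges. Then
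\begin{itemize}
\item[(a)] $n\le\beta k$;
\item[(b)] if $k\le n\sqrt L$, then every gluing of $Z$ has disjoint blocks of total deficiency at least $(\ell/\beta-1)n$.
\end{itemize}
\end{lem}
\begin{proof}
Fix a gluing. For $i\in[r]$, an \emph{$i$-star} is a component of the subgraph of $\Gamma$ formed by the colors containing $i$. For each $i$, the $i$-stars partition $Z$. All edges of an $i$-star $A$ have the same $i$th vertex $u$, so there are at least $n$ stars in total.

Deleting $u$ from the edges of $A$ leaves a $(j-1)$-even $(r-1)$-graph. We apply Lemma~\ref{lem:size} to it and to its links. This gives $|A|\ge2^j$, and shows that every other vertex of $A$ lies in at least $2^{j-1}$ edges of $A$. Hence $v(A)\le1+(r-1)|A|/2^{j-1}$. Put
\[\sigma=\ell-\frac{r-1}{2^{j-1}},\qquad h=j-1+2^j\sigma=\ell(2^j-1)+1-r,\qquad \beta_0=\frac{\ell r}{h+r}.\]
Since $\ell2^{j-1}\ge \ell j\ge r-1$, we have $\sigma\ge0$ and $h>0$. Every star with at most $L$ nodes satisfies
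\begin{equation}\label{eq:star}
\dfc(A)\ge h+\sigma(|A|-2^j).
\end{equation}

Counting stars gives $n\le rk/2^j\le\beta_0k$. If $k\le n\sqrt L$, then at most $rk/L=o(n)$ stars have more than $L$ nodes, and we discard them. By \eqref{eq:star}, for some $i$ the remaining $i$-stars have total deficiency at least $(h/r-o(1))n$. As $h/r=\ell/\beta_0-1$, both (a) and (b) hold for any fixed $\beta>\beta_0$.

Suppose that $\ell\ge2$. Then $r\le(\ell-1)(2^j-1)$: this holds for $(\ell,j)=(2,3)$ and $(3,2)$, and it is preserved on increasing $\ell$ or $j$. Therefore $\beta_0<\ell-1$, and we are done.

From now on let $\ell=1$. Then $\beta_0=r/2^{r-1}$ and $\sigma\ge1/2$, and we must improve both estimates by a constant factor. Write $M_i$ for $M_{[r]\sm\{i\}}$, viewed as an involution of $Z$. Call a star \emph{tight} if it has exactly $2^{r-1}$ nodes. By Lemma~\ref{lem:size}, a tight $i$-star is an $(r-1)$-uniform box together with a common vertex. On it, each $M_{i'}$ with $i'\ne i$ just switches coordinate $i'$, so these involutions commute there. Let $X_i$ be the union of the tight $i$-stars, and put $X=\bigcap_iX_i$ and $X^+=\bigcup_iX_i$. Any two of the involutions commute at each node of $X$.

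We claim that every node $f$ is within distance $r$ of $Z\sm X$. If not, then the involutions commute at all nodes within distance $r$ of $f$, so the set $\{(\prod_{i\in I}M_i)f:I\sub[r]\}$ is closed under every $M_i$. As $\Gamma$ is connected, $k\le2^r$. Then $Z$ is a box by Lemma~\ref{lem:size}, a contradiction.

Every neighbor of a node of $X$ lies in $X^+$, so every node of $X$ is in fact within distance $r$ of $X^+\sm X$. Balls of radius $r$ have at most $b:=(r+1)^r$ nodes, and hence
\begin{equation}\label{eq:boundary}
|Z\sm X|\ge k/b,\qquad |X^+\sm X|\ge|X^+|/b.
\end{equation}
Let $A_i(f)$ be the $i$-star containing $f$. The first inequality in \eqref{eq:boundary} gives
\[n\le\sum_{f\in Z}\sum_{i=1}^r\frac1{|A_i(f)|}\le\big(\beta_0-\Omega(1)\big)k,\]
which is the improvement needed for (a).

For (b), it is enough to find $r$ families of disjoint blocks whose deficiencies add up to $(h+\Omega(1))n$. Let $c=1/(2hrb^2)$. If at least $cn$ of the remaining stars are not tight, then by \eqref{eq:star} the families of remaining $i$-stars will do.

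Otherwise there are at least $(1-c-o(1))n\ge n/2$ tight stars, so $|X^+|\ge2^{r-1}n/(2r)\ge n$. By \eqref{eq:boundary}, $|X^+\sm X_i|\ge n/(rb)$ for some $i$. Each $f\in X^+\sm X_i$ lies in a tight $i'$-star for some $i'\ne i$. It therefore lies on a $4$-cycle formed by two involutions with indices outside $\{i,i'\}$. This cycle is contained in $A_i(f)$, so it avoids $X_i$. Greedily choosing such nodes $f$ at pairwise distance greater than $r$, we get at least $n/(rb^2)$ disjoint $4$-cycles avoiding $X_i$. Take the $r$ families of tight stars, and add these cycles to the $i$th family. The deficiencies add up to at least
\[h(1-c-o(1))n+\frac n{rb^2}=(h+\Omega(1))n.\]
Thus (a) and (b) hold for some $\beta<\beta_0$.
\end{proof}

\subsection{Counting Foldable Circuits}

We will find circuits on $O(p^{-1/\ell})$ vertices by linear algebra. The next result says that at this scale they are not foldable, unless they are boxes.

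\begin{prop}\label{prop:fold}
Let $\beta$ be as in Lemma~\ref{lem:stars}, and fix $\ep>0$ and $K\ge1$. Suppose that $N^{-\ell}\le p\le N^{-\beta-\ep}$, and put $w=p^{-1/\ell}$. Then a.a.s.\ every foldable circuit in $F$ with at most $Kw$ vertices is a box.
\end{prop}
\begin{proof}
Consider circuits other than boxes, with $n\le Kw$ vertices and $k$ edges. Let $\delta=\ep/(2r)$. We split into three ranges, and use foldability only in the last.

\medskip\noindent\textbf{Small circuits: $n\le N^\delta$.} By Lemma~\ref{lem:stars}(a), their expected number is at most
\[\sum_k\ \sum_{n\le\min\{\beta k,N^\delta\}}(rN)^n(n^rp)^k\le\sum_k\beta k\big(r^\beta N^{-\ep/2}\big)^k=o(1).\]

\medskip\noindent\textbf{Sparse circuits: $n>N^\delta$ and $k\le n\sqrt L$.} By Lemma~\ref{lem:stars}(b), these have disjoint blocks of total deficiency $\Delta\ge(\ell/\beta-1)n$. Fix $n,k,\Delta$ and put $d=j+\ell k-\Delta$. By Lemma~\ref{lem:blocks} we have $d\ge n$, and the expected number of such circuits is at most
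\begin{align*}
\binom{rN}nL^{O(k)}n^dp^k&\le(erN)^nL^{O(k)}(Kw)^{d-n}w^{-\ell k}\\
&\le N^{n+o(n)}w^{-n-\Delta}\le\big(N^{1+o(1)}p^{1/\beta}\big)^n\le N^{-\Omega(n)}.
\end{align*}
The second inequality uses $k\log L=o(nL)$ and $w^j=N^{o(n)}$. There are only polynomially many triples $(n,k,\Delta)$, so the sum over all of them is $o(1)$.

\medskip\noindent\textbf{The remaining circuits: $n>N^\delta$ and $k>n\sqrt L$.} Put $D=\exp(L^{2/3})$, and note that $D=n^{o(1)}$. We will show that the number of foldable circuits with $k$ edges on a fixed set of $n$ vertices is at most
\begin{equation}\label{eq:goal}
n^{\ell k}D^{-\Omega(k)}.
\end{equation}
This suffices. There are at most $(rN)^n=\exp(O(k\sqrt L))=D^{o(k)}$ vertex sets, and $n^{\ell}p\le K^{\ell}$, so the expected number for given $n,k$ is at most $D^{-\Omega(k)}$. These bounds sum to $o(1)$.

We will use the following observation twice. Given a non-empty set $Y$ of $r$-tuples, the number of circuits $Z\supseteq Y$ with $k$ edges on our vertex set is at most
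\begin{equation}\label{eq:extend}
2^{Qk}n^{\ell(k-|Y|)}.
\end{equation}
To see this, explore $\Gamma$ starting from $Y$. For each node reached and each color, record whether its neighbor in that color is new, and if so name the $\ell$ other vertices of that neighbor.

Call a $j$-set \emph{heavy} if it lies in more than $D$ edges of $Z$, and call a node \emph{heavy} if it contains a heavy $j$-set. Let $\alpha=1/(72Q)$.

\medskip\noindent\emph{Case 1: at least $\alpha k$ nodes are heavy.} There are at most $Qk/D$ heavy $j$-sets. We can list them, with the coordinates they occupy, in at most $(Qn^j+1)^{Qk/D}=e^{o(k)}$ ways. The heavy nodes then belong to a known set of at most $Qkn^\ell/D$ tuples. Hence a set $Y$ of $\lceil\alpha k\rceil$ heavy nodes can be chosen in at most $(eQn^\ell/(\alpha D))^{|Y|}$ ways. Together with \eqref{eq:extend}, this gives \eqref{eq:goal}.

\medskip
Now suppose that fewer than $\alpha k$ nodes are heavy. Fix a gluing and a matching $M_0$ which witness foldability, and call the $k/2$ pairs of $M_0$ \emph{units}. Let $c_1$ and $c_2$ be the total numbers of cycles of length two and four, respectively, in the $Q$ multigraphs $M_0\cup M_S$. Every other cycle contains at least three units, so
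\[\frac{Qk}4\le c_1+c_2+\frac13\Big(\frac{Qk}2-c_1-2c_2\Big).\]
Thus $2c_1+c_2\ge Qk/4$, and $c_1+c_2\ge Qk/8\ge5k/8$.

Form a multigraph on the units as follows. Each $2$-cycle of $M_0\cup M_S$ gives a loop of color $S$, and each $4$-cycle gives an edge of color $S$ between its two units. A unit meets at most one edge or loop of each color. Delete the units containing a heavy node, and call the result $\Lambda$. Define the \emph{excess} of a multigraph to be its number of edges, including loops, minus its number of vertices. Then $\Lambda$ has excess at least $5k/8-Q\alpha k-k/2=k/9$.

Call a component of $\Lambda$ with positive excess \emph{small} if it has at most $100Qr$ units, and \emph{large} otherwise. One of the following cases occurs.

\medskip\noindent\emph{Case 2: the small components have total excess at least $k/18$.} Each has bounded excess, so there are $\Omega(k)$ of them. A small component with $t$ units contains a spanning tree and at least two more edges or loops. An edge accounts for two bonds of $\Gamma$ and a loop accounts for one. So the $2t$ nodes of the component span at least $2t$ bonds, and hence contain a cycle of $\Gamma$. We obtain $\Omega(k)$ disjoint blocks of positive deficiency. By Lemma~\ref{lem:blocks} there are at most $L^{O(k)}n^{j+\ell k-\Omega(k)}$ such circuits, which is within the bound \eqref{eq:goal}.

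\medskip\noindent\emph{Case 3: the large components have total excess at least $k/18$.} Let $Y$ be the set of nodes in large components, and let $\rho\le k/(200Qr)$ be the number of these components. Choose a rooted spanning tree in each, and list its units in breadth-first order. Assign each edge to its later endpoint and each loop to its own unit. Call a non-root unit \emph{closed} if it is assigned something besides the tree edge to its parent. Each unit is assigned at most $Q$ edges and loops, so the number $z$ of closed units satisfies $Q(z+\rho)\ge k/18$.

Record the shape and colors of the forest, and which units are closed. For each closed unit, also record the color of one additional assigned edge and whether it is a loop. There are $e^{O(k)}$ records. We now reveal the units in order.

A root has at most $n^{2r}=n^{2\ell+2j}$ possibilities. If a unit is joined to its parent $\{f_0,g_0\}$ in color $S$, then it consists of $f=M_Sf_0$ and $g=M_Sg_0$. So $f_S$ and $g_S$ are known, and there are at most $n^{2\ell}$ possibilities.

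Suppose that this unit is closed, with recorded color $S'\ne S$. Reveal $f$ first. In the case of a loop, $g_{S'}=f_{S'}$. Otherwise there is an earlier unit $\{f',g'\}$ with $f'_{S'}=f_{S'}$ and $g'_{S'}=g_{S'}$. As $f$ is not heavy, there are at most $D$ choices for $f'$ among the revealed nodes, and $f'$ determines $g'$. Either way, after at most $D$ choices we know $g$ on $S\cup S'$, which has at least $j+1$ elements. A closed unit therefore has at most $Dn^{2\ell-1}$ possibilities.

In total there are at most $e^{O(k)}D^kn^{\ell|Y|+2j\rho-z}$ choices for $Y$. Since
\[z-2j\rho\ge\frac k{18Q}-2r\rho\ge\frac k{18Q}-\frac k{100Q}\]
and $D=n^{o(1)}$, this number is at most $n^{\ell|Y|-\Omega(k)}$. Applying \eqref{eq:extend} gives \eqref{eq:goal} and completes the proof.
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Proposition~\ref{prop:one} covers $r\in\{3,4\}$, so let $r\ge5$. Let $\ell$ be the least positive integer with $pN^\ell\ge C$. Since $m\ge CN$, we have $\ell\le r-1$. By passing to subsequences, we may assume that $\ell$ is constant and that the same case below applies for all $N$.

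If $\ell=r-1$, then $m<CN^2\le N^{r/2-1/4}$, and Proposition~\ref{prop:one} applies again. So assume that $j:=r-\ell\ge2$, and take $\beta$ from Lemma~\ref{lem:stars}.

If $\ell\ge2$, then $p<CN^{1-\ell}\le N^{-\beta-\ep}$ for some fixed $\ep>0$. If $\ell=1$, fix $\ep>0$ with $\beta+\ep<r/2^{r-1}$. When $p>N^{-\beta-\ep}$, the standard second moment argument shows that $F$ a.a.s.\ contains a box. (The box is regular, so none of its subgraphs has more than $2^{r-1}/r$ edges per vertex.) We may therefore assume in all cases that $p\le N^{-\beta-\ep}$.

Put $w=p^{-1/\ell}$, and let $K$ be large in terms of $r$. By Proposition~\ref{prop:fold}, a.a.s.\ $F$ contains a box or has no foldable circuit on at most $Kw$ vertices. Assume the latter, and let $F'$ be a dense subgraph with $n$ vertices. Thus $e(F')\ge\gamma pN^{r-1}n$.

Let $t=\min\{n,\lfloor Kw\rfloor\}$. We claim that some $t$ vertices of $F'$ span more than $t^j$ edges. If $t=n$, this holds because $e(F')\ge\gamma CN^{j-1}n>n^j$. Otherwise, using $n\le rN$, the average number of edges in a $t$-set is at least
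\[e(F')\Big(\frac t{2n}\Big)^r\ge\gamma2^{-r}r^{1-r}pt^r\ge\gamma2^{-r}r^{1-r}(K/2)^\ell t^j>t^j.\]
These edges outnumber the $j$-subsets of the $t$-set. By linear dependence over $\mathbb F_2$, $F'$ has a $j$-even subgraph on at most $Kw$ vertices.

Take $a=e(F')+1$. Every $j$-even $Z\sub F'$ minimizing $a\,v(Z)+e(Z)$ is a circuit on at most $Kw$ vertices, and so is not foldable. By Theorem~\ref{thm:criterion}, $F'$ is not common.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:dense} to the dense subgraph $F$ itself. The expected number of boxes is at most $N^{2r}p^{2^r}$. This is $o(1)$ whenever $m=o(N^{r-r/2^{r-1}})$, which includes the range in (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Turan}]
In the given ranges $F$ a.a.s.\ has no box, so a.a.s.\ none of its dense subgraphs is Sidorenko. Let $F^*\sub F$ attain $m_r(F)$. We have $m_r(F)\ge\frac{m-1}{rN-r}\ge\frac m{rN}$, and therefore
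\[e(F^*)\ge(v(F^*)-r)\frac m{rN}\ge\frac{v(F^*)}{r+1}\cdot\frac m{rN}.\]
So $F^*$ is dense, and $1/m_r(F)<r$. Every $F^*$-free $r$-graph is $F$-free, so (a) and (b) follow from Theorem~\ref{thm:known} applied to $F^*$. Finally, Ferber, McKinley, and Samotij~\cite[Theorem 9]{FMS} proved that any $r$-graph satisfying (a) also satisfies (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:simplex}}

Here we again place random signs on sets of vertices, but we can write the perturbation down explicitly.

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Give each vertex a uniform color from $[k+1]$, and independently give each $(k-1)$-set $T$ a uniform sign $\xi_T$. For a $k$-set $X$, put $u(X)=0$ if two of its vertices have the same color. Otherwise put
\[u(X)=\pm\prod_{T\in\binom X{k-1}}\xi_T,\]
with the minus sign exactly when the color missing from $X$ is $1$. Let $U(f)=\sum_{X\in\binom fk}u(X)$. Then $\theta U$ is a perturbation for small $\theta>0$.

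The coefficient of $\theta^s$ in $t_F(1+\theta U)$ is a sum of terms $\E\prod_{X\in\mathcal X}u(X)$, where $\mathcal X$ is obtained by choosing $s$ edges of $F$ and one $k$-subset of each. These $k$-sets are distinct by the hypothesis on intersections. The term vanishes unless every $(k-1)$-set lies in an even number of members of $\mathcal X$.

Suppose that this parity condition holds and $1\le s\le k+1$. Fix $X\in\mathcal X$. For each $x\in X$ there must be a member $(X\sm\{x\})\cup\{y_x\}$ with $y_x\notin X$, and these $k$ members are distinct. So $s=k+1$, and $X$ meets every other member in $k-1$ vertices. The same holds for each choice of $X$, which forces all the $y_x$ to be equal. Thus $\mathcal X$ is a copy of $K_{k+1}^k$.

For such a copy, the product $\prod_{X\in\mathcal X}u(X)$ equals $-1$ if its $k+1$ vertices have distinct colors, and equals $0$ otherwise. At least one such term occurs, because $F$ contains $\mathrm E^r(K_{k+1}^k)$. Hence
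\[t_F(1+\theta U)=1-c\,\theta^{k+1}+O(\theta^{k+2})\]
for some $c>0$, and Lemma~\ref{lem:sample} finishes the proof.
\end{proof}

\section{Concluding Remarks}

We close with three directions in which our results are incomplete.

\textbf{Small Uniformities.} For $r=3$ and $N^{3/2}\ll m\ll N^2$, the random hypergraph has foldable $1$-even subgraphs with four edges, while it has too few edges for linear algebra to supply a $2$-even subgraph. This range may behave differently from the rest.

\begin{quest}
Does Theorem~\ref{thm:main}(a) hold for $r=3$ and $r=4$?
\end{quest}

\textbf{Beyond the Box Threshold.} Once $F$ contains a box, its smallest $(r-1)$-even subgraphs are foldable and our argument stops. We have not shown that the Sidorenko property returns at this point, or at any later point before the hypergraph is complete.

\begin{quest}
Is $F^r_{N,m}$ a.a.s.\ Sidorenko when $m=\lfloor N^r/2\rfloor$? Does this already hold when $m\gg N^{r-r/2^{r-1}}$?
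\end{quest}

\textbf{The Size of the Gain.} The constant $c(F)$ in Corollary~\ref{cor:Turan} comes from a very small perturbation, and we have no useful estimate for it. It would be interesting to know whether, for typical $F$ in our range, the quantity $1/m_r(F)$ in the deletion exponent can be reduced by a factor bounded away from one. Our method gives nothing for graphs, since every even cycle is foldable.

\end{document}
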